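\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbb C}\def\zz{\mathbb Z}
\def\Ac{{\mathscr A}}\def\Bc{{\mathscr B}}\def\Cc{{\mathscr C}}\def\Dc{{\mathscr D}}
\def\Ec{{\mathscr E}}\def\Ic{{\mathscr I}}\def\Jc{{\mathscr J}}\def\Kc{{\mathscr K}}
\def\Mc{{\mathscr M}}\def\Nc{{\mathscr N}}\def\Rc{{\mathscr R}}\def\Sc{{\mathscr S}}
\def\Tc{{\mathscr T}}
\def\Th{\widehat T}\def\Xh{\widehat X}\def\Rh{\widehat{\mathscr R}}
\def\Kt{K^{\mathrm{top}}}
\def\ch{\mathrm{ch}}\def\cs{\mathrm{cs}}\def\Tr{\mathrm{Tr}}\def\tr{\mathrm{tr}}
\def\Str{\mathrm{Str}}\def\Id{\mathrm{Id}}
\def\nat{\natural}\def\d{\partial}\def\Om{\Omega}\def\om{\omega}\def\te{\theta}
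\def\bott{\mathfrak b}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\proof}{\noindent{\it Proof:} }

\begin{document}

\begin{center}
{\bf DIVIDED DIFFERENCES AND THE RIEMANN-ROCH-GROTHENDIECK\\[1mm]
THEOREM FOR QUASIHOMOMORPHISMS}
\vskip 0.7cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Perrot has shown that a finitely summable quasihomomorphism between Fr\'echet $m$-algebras acts on multiplicative $K$-theory, compatibly with topological $K$-theory and cyclic homology. We give a shorter proof. The bivariant Chern character is written as a divided difference, from which its order can be read off. The direct image is then a composite of maps given by functoriality and of inverses given by the five lemma. In the odd case the summability hypothesis can be weakened by one.
\end{abstract}

\section{Introduction}

A class in Karoubi's multiplicative $K$-theory \cite{K} consists of an idempotent or an invertible, together with a primitive of its Chern character in a truncated cyclic complex. These groups are not homotopy invariant, and they are closely tied to the regulators of Connes and Karoubi \cite{CK}. Perrot \cite{P2} introduced a version $MK^\Ic_n(\Ac)$ with coefficients in a finitely summable algebra $\Ic$, such as a Schatten ideal, and proved the following result \cite[Theorem 6.3]{P2}. The terms are recalled below, and Theorem \ref{trr} gives the complete statement.

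\begin{theorem}\label{tintro}
Let $\rho$ be an admissible quasihomomorphism from $\Ac$ to $\Bc$ of parity $p$ mod $2$. Assume that $\Ic$ is multiplicative, and that it is $(p+1)$-summable if $p$ is even and $p$-summable if $p$ is odd. Then $\rho$ defines a graded-commutative diagram
\begin{equation}\label{rr}
\vcenter{\xymatrix@C=1.3pc{
\Kt_{n+1}(\Ic\Ac)\ar[r]\ar[d]^{\rho_!}&HC_{n-1}(\Ac)\ar[r]^\delta\ar[d]^{\ch^p(\rho)}&MK^\Ic_n(\Ac)\ar[r]\ar[d]^{\rho_!}&\Kt_n(\Ic\Ac)\ar[d]^{\rho_!}\\
\Kt_{n+1-p}(\Ic\Bc)\ar[r]&HC_{n-1-p}(\Bc)\ar[r]^\delta&MK^\Ic_{n-p}(\Bc)\ar[r]&\Kt_{n-p}(\Ic\Bc)}}
\end{equation}
which the Chern characters map to the corresponding diagram of $SBI$ sequences.
\end{theorem}

The only proof known to us is the original one, and it has two long parts. First, $\ch^p(\rho)$ is obtained by composing a $(b+B)$-cocycle from \cite{P1} with a Goodwillie equivalence, and its order is estimated by means of two auxiliary filtrations. Then $\rho_!$ is defined by a different formula for each of the four parities of $(n,p)$. Each formula contains correction terms whose behaviour under homotopies must be computed.

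Our proof rests on three remarks.
\begin{enumerate}
\item Join the two halves of an even quasihomomorphism by a straight line. This gives homomorphisms $\psi_t$ on the tensor algebra, and $\ch^{2q}(\rho)$ is the divided difference of $X(\psi_t)$ at the points $0$ and $1$, each taken $q+1$ times. It kills polynomials of degree $\le2q$, so the trace can be applied. It involves at most $q$ derivatives at each point, so it has order $\le2q$.
\item Multiplicative $K$-theory makes sense for an arbitrary chain map out of a cyclic complex, and is functorial in that map. By the five lemma it inherits nil-invariance, split exactness and Bott periodicity from topological $K$-theory. The even direct image is a zigzag of homomorphisms, and needs no correction term.
\item An odd quasihomomorphism is a loop of even ones.
\end{enumerate}

Several ingredients are borrowed. The even cocycle is a form of Nistor's character \cite{N1,N2}. As we recall it, Cuntz and Quillen obtain that character by applying a polynomial in a Lie derivative to $X(\psi_1)-X(\psi_0)$ (see \cite{CQ,Q2}); the divided difference is a closed form of such a polynomial. Traces on nilpotent extensions as a source of cyclic cocycles go back to \cite{C,Q1}. The functional $\mu$ and the idempotent $\varpi$ of section \ref{scy} appear in Perrot's proof as the fundamental class and the canonical idempotent of $\Th\cc$. He uses them to compute the higher Chern characters; here they also define $\ch^p(\rho)$. The action of a quasihomomorphism on a split exact functor is due to Cuntz \cite{Cu1}, and the matrix argument in Lemma \ref{linner} is classical \cite{CMR}.

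From \cite{P2} we take only definitions. The results we quote are the Cuntz-Quillen description of cyclic homology, the basic properties of Phillips' $K$-theory, and the behaviour of Hochschild homology under unitalization and passage to matrices.

Sections \ref{scy} and \ref{sbiv} construct the bivariant Chern character. Sections \ref{st} and \ref{sm} treat topological and multiplicative $K$-theory, and the theorem is proved in section \ref{srr}. Section \ref{sform} is not used in the proof. It checks that the rows of (\ref{rr}), the map on $\Kt$ and the class $\ch^p(\rho)\in HC^p(\Ac,\Bc)$ are exactly those of \cite{P2}. We do not compare our map on multiplicative $K$-theory with the four formulas in Perrot's proof, which do not enter the statement.

\section{Cyclic homology}\label{scy}

Apart from polynomial rings and uncompleted tensor algebras, all algebras are Fr\'echet $m$-algebras over $\cc$. Homomorphisms are continuous and extensions come with a continuous linear section $\sigma$. The symbol $\otimes$ denotes the completed projective tensor product, and $\Ic\Bc=\Ic\otimes\Bc$. A power of an ideal is the image of its completed tensor power, so inclusions between such spaces can be checked on elementary tensors. Complexes are $\zz_2$-graded. We fix an integer $p\ge0$ and put
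$$q=\lfloor p/2\rfloor,\qquad\kappa=\sqrt{2\pi i}.$$

\subsection{$X$-complexes}

Let $\Om^k\Sc$ be the noncommutative $k$-forms over $\Sc$, and let $\Om^k\Sc_\nat=\Om^k\Sc/[\Sc,\Om^k\Sc]$. We use two quotients of the $(b+B)$-complex. The first, $X^2(\Sc)$, has even part $\Sc\oplus\Om^2\Sc_\nat$, odd part $\Om^1\Sc$, and boundary
$$\d x=dx,\qquad\d(x\,dy)=[x,y]+dx\,dy-dy\,dx,\qquad\d(\om\,dz)=z\om-\om z\quad(\om\in\Om^1\Sc).$$
The second is its quotient $X(\Sc)=\Sc\oplus\Om^1\Sc_\nat$, with projection $\pi:X^2(\Sc)\to X(\Sc)$. A continuous trace $\tau$ on an algebra $\Tc$ gives chain maps $X^2(\Tc\otimes\Sc)\to X^2(\Sc)$ and $X(\Tc\otimes\Sc)\to X(\Sc)$, also written $\tau$: multiply the factors from $\Tc$ and take the trace.

An ideal $\Jc\subset\Rc$ filters $X(\Rc)$ by
$$F_\Jc^{2n}:\ \Jc^{n+1}+[\Jc^n,\Rc]\rightleftarrows\nat\Jc^nd\Rc,\qquad
F_\Jc^{2n+1}:\ \Jc^{n+1}\rightleftarrows\nat(\Jc^{n+1}d\Rc+\Jc^nd\Jc),$$
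where $\Jc^0=\Rc^+$ and $F^k_\Jc=X(\Rc)$ for $k<0$. Let $\Rc$ be a quasi-free extension of $\Bc=\Rc/\Jc$. Put $\Rh=\varprojlim\Rc/\Jc^n$ and $\Xh(\Rc)=\varprojlim X(\Rc)/F^n_\Jc$, and let $F^n\subset\Xh(\Rc)$ be the kernel of the $n$-th projection. There is a natural map $X(\Rh)\to\Xh(\Rc)$.

By \cite{CQ} (see \cite{Cu2} for $m$-algebras), $\Xh(\Rc)$ is independent of $\Rc$ up to filtered homotopy equivalence. The groups $HP_n(\Bc)$, $HC_n(\Bc)$ and $HN_n(\Bc)$ are the homologies in degree $n$ mod $2$ of $\Xh(\Rc)$, $\Xh(\Rc)/F^n$ and $F^{n-1}$. The whole homology of $F^{n-1}/F^n$ is the Hochschild group $HH_n(\Bc)$. A map has \emph{order} $\le p$ if it sends $F^{k+p}$ to $F^k$ for all $k$. The bivariant group $HC^p$ is the homology, in degree $p$ mod $2$, of the continuous maps of order $\le p$ between two such complexes.

\subsection{Tensor algebras and loops}

The tensor algebra $T\Dc=\bigoplus_{n\ge1}\Dc^{\otimes n}$ is a quasi-free extension of $\Dc$. Elements of $\Dc$ are called \emph{letters}, and their products in $T\Dc$ \emph{words}. The kernel $J\Dc$ is generated by the curvatures $\om(a,b)=ab-a\otimes b$. The completion is $\Th\Dc$, and $X(\Th\Dc)=\Xh(T\Dc)$. A linear map on $X(T\Dc)$ is determined by its values on words $x$ and on elements $\nat x\,da$ with $a$ a letter.

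For a word $x$ put
\begin{equation}\label{phi}
\phi(x)=\sum_{x=w'aw''}w'\,da\,dw'',\qquad\mbox{so that}\quad\phi(xy)=\phi(x)y+x\phi(y)+dx\,dy.
\end{equation}
Define $\gamma:X\to X^2$ by $\gamma(x)=x+\phi(x)$ and $\gamma(\nat x\,da)=x\,da$. Define $h:X^2\to X^2$ by $h(x\,dy)=x\phi(y)$ and $h=0$ in even degree. Then (\ref{phi}) gives
\begin{equation}\label{gamma}
\gamma\pi=1+\d h+h\d,
\end{equation}
so $\gamma$ is a chain map. These maps extend to $\Th\Dc$ \cite{CQ}.

Let $\Sc[0,1]$ be the algebra of smooth paths in $\Sc$ whose derivatives all vanish at the ends. Let $L\Sc$ be the subalgebra of loops and $\Sigma\Sc$ that of loops based at $0$. A dot denotes the derivative in the parameter $s$. The formulas
$$\iota(x)=0,\qquad\iota(x\,dy)=x\dot y,\qquad\iota(x\,dy\,dz)=\nat x\dot y\,dz$$
satisfy $\d\iota+\iota\d=\frac d{ds}\pi$. Hence $\oint=\int_0^1\iota\,ds$ is an odd chain map $X^2(L\Sc)\to X(\Sc)$, and it vanishes on constant loops.

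A homomorphism $\lambda:\Dc\to L\Cc$ induces $\lambda_*:\Th\Dc\to L\Th\Cc$, and thus an odd chain map $H_\lambda=\oint\lambda_*\gamma$. Omitting $\lambda_*$,
\begin{equation}\label{H}
H_\lambda(\nat x\,da)=\int_0^1x\dot a\,ds,\qquad H_\lambda(x)=\int_0^1\sum_{x=w'aw''}\nat\,\dot w'\,da\,w''\,ds.
\end{equation}

\begin{lemma}[\cite{CQ}]\label{lH}
$H_\lambda:X(T\Dc)\to X(T\Cc)$ has order $\le1$.
\end{lemma}
\proof Write $T,J$ on both sides. Both $\lambda_*$ and its derivative preserve $J$. By (\ref{H}), $H_\lambda$ sends $\nat J^ndT$ to $J^n$. It therefore sends $[J^n,T]=\d\nat J^ndT$ to $\d J^n\subset F^{2n-1}$. For a product of $n+1$ elements $y_i\in J$, each term of $\phi(y_0\cdots y_n)$ contains one factor $\phi(y_i)$ or two factors $dy_i,dy_j$. Hence $H_\lambda(J^{n+1})\subset\nat J^ndT$. Finally, for $x\in J^n$ and $y\in J$, (\ref{gamma}) gives
$$\textstyle H_\lambda(\nat x\,dy)=\int x\dot y\,ds-\d\oint x\phi(y)\ \in\ J^{n+1}+[J^n,T].$$
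\cqfd

\subsection{A divided difference}

Put $u=t(1-t)$ and $\Lambda=\cc[t]/(u^{q+1})$. This algebra has the basis $u^j,\,tu^j$ with $0\le j\le q$. Define
$$\mu:\cc[t]\to\Lambda\to\cc,\qquad\mu=c_q\times(\mbox{coefficient of }tu^q),\qquad c_q=\binom{2q}q^{-1}.$$
Up to a constant, $\mu$ is the divided difference at $0$ and $1$, each repeated $q+1$ times. The element $\varpi=\frac12+(t-\frac12)(1-4u)^{-1/2}$ is an idempotent of $t\Lambda$, equal to $1$ at $t=1$. Since $(1-4u)^{-1/2}=\sum\binom{2j}ju^j$,
\begin{equation}\label{mu}
\mu(t^k)=0\quad(k\le2q),\qquad\mu(u^{q+1}\cc[t])=0,\qquad\mu(\varpi)=1.
\end{equation}

An extension $\Sc\to\Dc$ is a \emph{nil-extension} if each continuous seminorm on $\Sc$ vanishes on some power of the kernel. Examples are $\Rh\to\Bc$ and evaluation at $1$ from $t\Lambda$ to $\cc$. Tensor products of nil-extensions are nil-extensions. A continuous linear lift to $\Sc$ of a homomorphism $\Dc'\to\Dc$ extends to a homomorphism $\Th\Dc'\to\Sc$.

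From now on $\Ic$ is \emph{$(2q+1)$-summable}: it has a continuous trace $\Tr$ on $\Ic^{2q+1}$. Give $\Ic^k$ the quotient topology from $\Ic^{\otimes k}$, and put
$$\Tc=\bigoplus_{k=1}^{2q+1}t^k\Ic^k\subset\Lambda\otimes\Ic,\qquad\tau=\mu\otimes\Tr:\Tc\to\cc.$$
Reduction modulo $u^{q+1}$ lowers the degree in $t$ and creates no constant term, so $\Tc$ is a subalgebra. A submultiplicative seminorm on $\Ic$ induces a seminorm on $\Tc$ that is submultiplicative up to a constant, so $\Tc$ is an $m$-algebra. By (\ref{mu}), $\tau$ is a continuous trace defined on all of $\Tc$. Evaluation at $t=1$ makes $\Tc$ a nil-extension of $\Ic$.

\section{Quasihomomorphisms and Chern character}\label{sbiv}

We write $\Ec\triangleright\Ic\Bc$ if $\Ic\Bc$ is a continuously embedded ideal of $\Ec$ and the semidirect sum $\Ec\ltimes\Ic\Bc$ is an $m$-algebra. This sum consists of pairs $(e,y)$, and has the two homomorphisms $(e,y)\mapsto e$ and $(e,y)\mapsto e+y$ to $\Ec$. Put
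$$\Ec'=\Ec,\ \ \Ic'=\Ic\quad(p\mbox{ even}),\qquad
\Ec'=\begin{pmatrix}\Ec&\Ic\Bc\\\Ic\Bc&\Ec\end{pmatrix},\ \ \Ic'=M_2(\Ic)\quad(p\mbox{ odd}).$$
In both cases let $\Cc=\Ec'\ltimes\Ic'\Bc$. Let $\Dc=\Cc$ for even $p$ and $\Dc=\Ec'$ for odd $p$. This is the algebra called $\Ec^s_+$ in \cite{P2}.

\begin{definition}[\cite{P2}]
A \emph{quasihomomorphism} of parity $p$ from $\Ac$ to $\Bc$ is a homomorphism $\rho:\Ac\to\Dc$. Two of them are \emph{homotopic} if they are the ends of a homomorphism $\Ac\to\Dc[0,1]$. They are \emph{conjugate} if $\rho_1=U^{-1}\rho_0U$ for an invertible $U\in1+\Dc$.
\end{definition}

Fix a quasi-free extension $\Rc$ of $\Bc$ with kernel $\Jc$. We assume that $\Ec$ is \emph{$\Rc$-admissible} \cite[Definition 3.2]{P2}, and use only the following part of that condition. There is an extension $\Nc\to\Mc\to\Ec$ containing the extension of ideals $\Ic\Jc\to\Ic\Rc\to\Ic\Bc$, with $\Mc\triangleright\Ic\Rc$ and $\Nc\triangleright\Ic\Jc$, such that the trace over $\Ic$ induces a chain map
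\begin{equation}\label{adm}
\Tr:F^{4q+1}_{\Ic\Rc}X(\Mc)\to X(\Rc),\qquad\Tr\big(F^{4q+1}_{\Ic\Rc}\cap F^k_\Nc\big)\subset F^k_\Jc\quad(k\in\zz).
\end{equation}
The domain consists of the chains with at least $2q+1$ factors in $\Ic\Rc$. For $q=0$ the existence of this map is included in the definition, as proposed in \cite{P2}. Remark \ref{rodd} shows that this convention is not needed when $p=1$.

Define $\Mc',\Nc'$ from $\Mc,\Nc$ as $\Ec'$ was defined from $\Ec$. Composing with the matrix trace, (\ref{adm}) holds for them too. We lift $\Ic\Bc$ to $\Ic\Rc$ by $1\otimes\sigma$, and we lift matrices entry by entry. Define a homomorphism on letters by
$$\psi_t:T\Cc\to\Mc'[t],\qquad\psi_t(e,y)=\sigma(e)+t\,\sigma(y).$$
Treating $t$ as a scalar, it induces a chain map $X(\psi_t):X(T\Cc)\to X(\Mc')[t]$. The coefficient of $t^k$ has $k$ factors in $\Ic'\Rc$. So by (\ref{mu}) we may define the chain map
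$$f=\Tr\circ\mu\circ X(\psi_t):X(T\Cc)\to X(\Rc).$$

\begin{proposition}\label{pf}
The chain map $f$ has order $\le2q$.
\end{proposition}
\proof The maps $\psi_0$ and $\psi_1$ lift the two homomorphisms $\Cc\to\Ec'$, so they send $J\Cc$ to $\Nc'$. Hence $\psi_t(J\Cc)\subset\Nc'[t]+u\Mc'[t]$. Expanding products, we get
$$X(\psi_t)\,F^k_{J\Cc}\subset\sum_{j\ge0}u^j\,F^{k-2j}_{\Nc'}[t].$$
The functional $\mu$ kills the terms with $j>q$. Now apply (\ref{adm}).\cqfd

Fix a real function $\xi\in\cc[0,1]$ going from $0$ to $\pi/2$, and put $z=e^{4i\xi}$ and $p_0=\mathrm{diag}(1,0)$. For odd $p$, conjugation by $U_s=\mathrm{diag}(z(s),1)$ changes only the off-diagonal entries of $\Ec'$. It gives a loop of even quasihomomorphisms
$$\lambda:\Ec'\to L\Cc,\qquad\lambda_s(a)=(a,\ U_saU_s^{-1}-a).$$

\begin{definition}\label{dch}
Put $\ch^p=f$ for even $p$, and $\ch^p=\kappa^{-1}fH_\lambda$ for odd $p$. This is a chain map $\Xh(T\Dc)\to\Xh(\Rc)$, of order $\le p$ by Lemma \ref{lH} and Proposition \ref{pf}. The \emph{bivariant Chern character} of $\rho$ is
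$$\ch^p(\rho)=\ch^p\circ X(T\rho)\in HC^p(\Ac,\Bc).$$
\end{definition}

\section{Topological $K$-theory}\label{st}

Let $\Kc$ be the algebra of rapidly decreasing matrices. An even \emph{representative} over $\Sc$ is an idempotent $e\in p_0+M_2(\Kc\otimes\Sc)$, and an odd one is an invertible $g\in1+\Kc\otimes\Sc$. The base point $x_*$ is $p_0$ or $1$. Smooth homotopy classes of representatives of parity $i$ form the group $\Kt_i(\Sc)$ under direct sum.

Phillips \cite{Ph} proves that these functors are matrix stable and split exact, and that the following \emph{Bott maps} $\bott:\Kt_i(\Sc)\to\Kt_{1-i}(\Sigma\Sc)$ are isomorphisms:
$$\bott e=(1+(z-1)e)(1+(z-1)p_0)^{-1},\qquad\bott g=G^{-1}p_0G.$$
Here $G=R^{-1}\mathrm{diag}(1,g)R$, with $R=\bigl(\begin{smallmatrix}\cos\xi&\sin\xi\\-\sin\xi&\cos\xi\end{smallmatrix}\bigr)$.

A nil-extension induces an isomorphism on $\Kt_*$. Indeed, any lift of an invertible is invertible. Any lift $x$ of an idempotent can be replaced by the idempotent lift $\frac12+(x-\frac12)(1-4(x-x^2))^{-1/2}$, which equals $x$ if $x$ is already idempotent. So representatives and paths lift. Linear interpolation then shows that two lifts are homotopic, with fixed ends in the case of two paths with the same ends.

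The Chern character of a representative and the Chern-Simons form of a path are the following elements of $X^2(\Sc)$:
\begin{align*}
\ch(e)&=\Tr\big(e-p_0+(1-2e)de\,de\big),&\cs(e)&=\int_0^1\Tr\big((1-2e)\dot e\,de\big)ds,\\
\ch(g)&=\kappa^{-1}\Tr\,\eta,&\cs(g)&=\kappa^{-1}\int_0^1\Tr(\om-\eta\,d\om)ds.
\end{align*}
Here $\eta=g^{-1}dg$, $\om=g^{-1}\dot g$, and $\Tr$ is the matrix trace. Both are additive under direct sums. In the next two proofs we omit $\Tr$, and $\equiv$ means equality modulo commutators with $\Sc$. The index $r$ refers to a second parameter.

\begin{lemma}\label{lcs}
\textup{i)} $\ch(x)$ is a cycle, and $\d\cs(x)=\ch(x_1)-\ch(x_0)$ for every path $x$.\\
\textup{ii)} Modulo boundaries, $\cs(x)$ is unchanged by homotopies that fix the ends of $x$.\\
\textup{iii)} $\cs(x)$ is a boundary if $\dot x=[a,x]$ for a path $a$ of scalar matrices.
\end{lemma}
\proof \emph{Idempotents.} We have $\d((1-2e)de\,de)=-de$. The element $a=(1-2e)\dot e$ satisfies $\dot e=[a,e]$. This gives $\d(a\,de)=\dot e+da\,de-de\,da$, and
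$$\tfrac d{ds}\big((1-2e)de\,de\big)\equiv(1-2e)\big([da,e]de+de[da,e]\big)\equiv da\,de-de\,da.$$
This proves i). If $a'$ commutes with $e$, then $a'de=-\d(a'(1-2e)de\,de)$. So modulo boundaries $\cs(e)=\int a\,de\,ds$ for any solution $a$ of $\dot e=[a,e]$. For scalar $a$ the integrand is $\d(a(e-p_0))$, which proves iii). With two parameters, $\d_ra_s-\d_sa_r+[a_s,a_r]$ commutes with $e$. Hence
$$\d_r(a_sde)-\d_s(a_rde)\equiv[a_s,a_r]de+[e,a_s]da_r-[e,a_r]da_s\equiv d(e[a_s,a_r]).$$
Commutators in $\Om^1\Sc$ are boundaries, so ii) follows.

\emph{Invertibles.} We have $\d\eta=dg^{-1}dg-dg\,dg^{-1}\equiv0$ and $\dot\eta=d\om+[\eta,\om]=\d(\om-\eta\,d\om)$. This proves i). Since $\d_r\om_s-\d_s\om_r=[\om_s,\om_r]$,
$$\d_r(\om_s-\eta\,d\om_s)-\d_s(\om_r-\eta\,d\om_r)\equiv[\om_s,\om_r]+d\om_sd\om_r-d\om_rd\om_s=\d(\om_sd\om_r),$$
which proves ii). In case iii), $\om=g^{-1}ag-a$ and $\om-\eta\,d\om\equiv\d(g^{-1}a\,dg)$.\cqfd

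Put $\nu(e)=0$ and $\nu(g)=\kappa^{-1}\int_0^1\Tr(p_0\dot GG^{-1})ds\in\Sc$.

\begin{lemma}\label{lbott}
The first identity below holds in $X(\Sc)$ for every representative $x$. The second holds modulo boundaries for every path $x$.
$$\textstyle\kappa^{-1}\oint\ch(\bott x)=\pi\ch(x)-\d\nu(x),\qquad-\kappa^{-1}\oint\cs(\bott x)=\pi\cs(x)-\nu(x_1)+\nu(x_0).$$
\end{lemma}
\proof Let $r$ be the parameter of the path and $s$ that of the Bott loop.

For $g=\bott e$ we have, up to conjugation by a scalar matrix,
$$\om_s=z^{-1}\dot z\,(e-p_0),\qquad\om_r=(z-1)\d_re+(2-z-z^{-1})e\,\d_re.$$
Therefore $\oint\ch(g)=\kappa^{-1}\int\om_s\,ds=\kappa(e-p_0)$. Modulo boundaries,
$$-\oint\cs(g)=-\kappa^{-1}\iint\nat\om_rd\om_s=\kappa\int\nat(1-2e)\d_re\,de\,dr.$$

For $e=\bott g$, let $\nabla$ be $d$ or $\d_r$, and put $A_\nabla=(\nabla G)G^{-1}$ and $A_s=\dot GG^{-1}$. Then $\nabla e=G^{-1}[p_0,A_\nabla]G$, and
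$$(1-2e)\dot e\,\nabla e\equiv p_0[A_s,A_\nabla]=p_0(\d_sA_\nabla-\nabla A_s).$$
As $G$ goes from $\mathrm{diag}(1,g)$ to $\mathrm{diag}(g,1)$, the integral over $s$ is $(\nabla g)g^{-1}-\kappa\nabla\nu(g)$. For $\nabla=d$ this is the first identity. For $\nabla=\d_r$ it gives the second after integration over $r$, because $(1-2e)\dot e\,\d_re\equiv-(1-2e)\d_re\,\dot e$.\cqfd

\section{Multiplicative $K$-theory}\label{sm}

A \emph{character} of $\Sc$ is a chain map $\chi:X^2(\Sc)\to Y$, of either parity $|\chi|$, where the complex $Y$ is given together with a subcomplex $F$. A chain map on $X(\Sc)$ is viewed as a character through $\pi$.

\begin{definition}
$MK_i(\chi)$ is the set of classes of pairs $(x,\te)$, where $x$ is a representative of parity $i$ over $\Sc$, and $\te\in Y/F$ has parity $i+|\chi|+1$ and satisfies $\d\te=\chi\ch(x)$. Two pairs $(x_0,\te_0)$ and $(x_1,\te_1)$ are equivalent if, for some path $x$ from $x_0$ to $x_1$, the chain $\te_1-\te_0-(-1)^{|\chi|}\chi\cs(x)$ is a boundary in $Y/F$.
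\end{definition}

Besides the forgetful map to $\Kt_i(\Sc)$, there are two maps
\begin{align*}
\delta&:H_*(Y/F)\to MK_i(\chi),&\delta\te&=(x_*,\kappa\te),\\
\ch^-&:MK_i(\chi)\to H_*(F),&\ch^-(x,\te)&=\chi\ch(x)-\d\tilde\te,
\end{align*}
where $\tilde\te\in Y$ is any lift of $\te$. The second is well defined by Lemma \ref{lcs} i).

\begin{proposition}\label{pex}
$MK_i(\chi)$ is an abelian group under direct sum, and the sequence
$$\Kt_i(\Sigma\Sc)\xrightarrow{\kappa^{-1}\chi\cs}H_*(Y/F)\xrightarrow{\ \delta\ }MK_i(\chi)\longrightarrow\Kt_i(\Sc)\xrightarrow{\chi\ch}H_*(Y/F)$$
is exact. The two homology groups are taken in the parities of $\te$ and $\d\te$ respectively.
\end{proposition}
\proof The homotopies that make direct sum associative, commutative and unital act only on the scalar matrix factor. They are of the type in Lemma \ref{lcs} iii), so $MK_i(\chi)$ is a commutative monoid. Given $(x,\te)$, choose $x'$ and a path $y$ from $x_*$ to $x\oplus x'$. Then $(x',(-1)^{|\chi|}\chi\cs(y)-\te)$ is an inverse.

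The first map is well defined by Lemma \ref{lcs} ii). A pair $(x_*,\te)$ is trivial exactly when $\te$ is homologous to $\chi\cs$ of a loop. A class lies over $0\in\Kt_i(\Sc)$ exactly when it contains a pair $(x_*,\te)$. Finally, $x$ belongs to a pair exactly when $\chi\ch(x)$ is a boundary in $Y/F$.\cqfd

Let $\chi$ and $\chi'$ be characters of $\Sc$ and $\Sc'$, with values in $(Y,F)$ and $(Y',F')$. Let $v$ be a homomorphism from a $K$-group of $\Sc$ to a $K$-group of $\Sc'$, and let $\Phi:(Y,F)\to(Y',F')$ be a chain map. A homomorphism $V$ between the corresponding groups $MK$ \emph{covers} $(v,\Phi)$ if it lifts $v$ and
\begin{equation}\label{cover}
V\delta=(-1)^{|\Phi|}\delta\Phi,\qquad\ch^-V=\Phi\,\ch^-,\qquad\chi'\ch\circ v=\Phi\chi\ch\ \mbox{ in }H_*(Y').
\end{equation}
This property is stable under composition. It is stable under inversion when $V$ and $v$ are bijective and $\Phi=\Id$.

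\begin{proposition}\label{pfun}
\textup{a)} Let $j:\Sc\to\Sc'$ be a homomorphism, and suppose that $\chi'j-\Phi\chi=[\d,k]$ for a linear map $k:X^2(\Sc)\to Y'$ of parity $|\chi'|+1$. Then
$$(x,\te)\mapsto\big(jx,\ (-1)^{|\Phi|}\Phi\te+k\,\ch(x)\big)$$
is a homomorphism $MK_i(\chi)\to MK_i(\chi')$ covering $(j_*,\Phi)$.

\noindent\textup{b)} Let $j_0:\Sc_0\to\Sc$ and $j_1:\Sc_1\to\Sc$ be homomorphisms such that $\chi j_1=0$ and $\Kt_*(\Sc_0)\oplus\Kt_*(\Sc_1)\cong\Kt_*(\Sc)$. Then
$$MK_i(\chi j_0)\oplus\Kt_i(\Sc_1)\cong MK_i(\chi).$$
The projection $MK_i(\chi)\to MK_i(\chi j_0)$ covers the projection in $K$-theory and $\Id$. It is an isomorphism if $\Sc_1=0$.

\noindent\textup{c)} Let $\chi:X(\Sc)\to Y$ be even, and consider the character $\kappa^{-1}\chi\oint$ of $\Sigma\Sc$. Then $(x,\te)\mapsto(\bott x,\te-\chi\nu(x))$ is an isomorphism $MK_i(\chi)\to MK_{1-i}(\kappa^{-1}\chi\oint)$ covering $(\bott,\Id)$.
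\end{proposition}
\proof a) Since $\ch(x)$ is a cycle, $\chi'\ch(jx)=\Phi\chi\ch(x)+\d k\,\ch(x)$. This shows that the image is a pair, and it gives (\ref{cover}). For a path $x$ we have, modulo boundaries,
$$k\,\ch(x_1)-k\,\ch(x_0)=k\,\d\cs(x)=(-1)^{|\chi'|}(\chi'j-\Phi\chi)\cs(x).$$
So equivalent pairs have equivalent images.

b) The map is $((x,\te),y)\mapsto(j_0x\oplus j_1y,\te)$. By Bott periodicity the hypothesis on $\Kt_*$ also holds for the suspensions. Apply the five lemma to Proposition \ref{pex}. The map $\delta$ lands in the first summand, and $\ch^-$ and $\chi\ch$ vanish on the second. This gives (\ref{cover}).

c) By Lemma \ref{lbott} the map is well defined and satisfies (\ref{cover}). The same lemma, applied to loops, shows that the Bott map of $\Sigma\Sc$ matches the first arrows of the two exact sequences up to sign. Apply the five lemma.\cqfd

\begin{definition}\label{dmk}
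$MK^\Ic_n(\Bc)$ is the group $MK_n$ of the character $\tau:X(\Tc\otimes\Rh)\to\Xh(\Rc)$, with subcomplex $F^{n-1}$. For the algebras $\Ac$ and $\Dc$ we use their tensor algebras in place of $\Rc$.
\end{definition}

Since $\Kt_n(\Tc\otimes\Rh)=\Kt_n(\Ic\Bc)$, we obtain Chern characters
$$\tau\ch:\Kt_n(\Ic\Bc)\to HP_n(\Bc),\qquad\ch^-:MK^\Ic_n(\Bc)\to HN_n(\Bc).$$
On loops $\pi\cs=\oint\ch$. So Lemma \ref{lbott} identifies the first arrow of Proposition \ref{pex} with the Chern character $\Kt_{n+1}(\Ic\Bc)\to HC_{n-1}(\Bc)$. This gives the exact rows of (\ref{rr}). By construction the Chern characters map each row to the $SBI$ sequence, with the connecting map multiplied by $-\kappa$. By the five lemma, a lift $\Th\Bc\to\Rh$ of the identity identifies the groups defined with $T\Bc$ and with $\Rc$.

\begin{lemma}\label{linner}
Conjugation by an invertible $U\in1+\Dc$ acts as the identity on $MK^\Ic_n(\Dc)$, $\Kt_n(\Ic\Dc)$, $HC_n(\Dc)$, $HN_n(\Dc)$ and $HP_n(\Dc)$.
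\end{lemma}
\proof Let $\mathsf H$ be one of these functors. We claim that $\mathsf H(\Dc)\oplus\mathsf H(\cc)\cong\mathsf H(\Dc^+)$, and that the two corner embeddings $j_1,j_2:\Dc^+\to M_2(\Dc^+)$ induce isomorphisms. For $K$-theory this was recalled above. For Hochschild homology it is standard \cite[\S\S1.2, 1.4]{L}, and the formulas in the proof are continuous. It follows for the homology of $\Xh/F^k$ by induction on $k$. It then follows for $\Xh$ by passing to the limit of a surjective tower, and for $F^k$ and $MK^\Ic_n$ by the five lemma.

Conjugation by $\mathrm{diag}(U,1)$ fixes $j_2$, so it acts trivially on $\mathsf H(M_2(\Dc^+))$. Through $j_1$ it restricts to conjugation by $U$. The latter therefore acts trivially on $\mathsf H(\Dc^+)$, and on its summand $\mathsf H(\Dc)$.\cqfd

\section{Riemann-Roch-Grothendieck theorem}\label{srr}

The algebra $\Ic$ is \emph{multiplicative} if it has a homomorphism $\boxtimes:\Ic\otimes\Ic\to\Ic$ with $\Tr\circ\boxtimes=\Tr\otimes\Tr$ on $(\Ic\otimes\Ic)^{2q+1}$. Write $\Ic'=M_m(\Ic)$, with $m=1$ or $2$. Split exactness gives $\Kt_i(\Ic\Cc)=\Kt_i(\Ic\Ec')\oplus\Kt_i(\Ic\Ic'\Bc)$, and hence a map
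$$v:\Kt_i(\Ic\Cc)\to\Kt_i(\Ic\Ic'\Bc)\xrightarrow{\ \boxtimes\ }\Kt_i(M_m(\Ic)\Bc)=\Kt_i(\Ic\Bc).$$
For even $p$, the direct image in topological $K$-theory is $\rho_!=v\rho_*$. For odd $p$ it is the composite
$$\Kt_i(\Ic\Ac)\xrightarrow{\lambda_*\rho_*}\Kt_i(L\Ic\Cc)\to\Kt_i(\Sigma\Ic\Cc)\xrightarrow{\bott^{-1}}\Kt_{1-i}(\Ic\Cc)\xrightarrow{\ v\ }\Kt_{1-i}(\Ic\Bc),$$
where the second arrow is the projection that kills constant loops.

\begin{theorem}\label{trr}
Let $\Ac,\Bc$ be Fr\'echet $m$-algebras and $\Rc$ a quasi-free extension of $\Bc$. Let $\rho$ be a quasihomomorphism of parity $p$ from $\Ac$ to $\Bc$, with $\Ec$ $\Rc$-admissible. Assume that $\Ic$ is multiplicative, and that it is $(p+1)$-summable if $p$ is even and $p$-summable if $p$ is odd. Then $\rho$ defines homomorphisms
$$\rho_!:MK^\Ic_n(\Ac)\to MK^\Ic_{n-p}(\Bc),\qquad n\in\zz,$$
with the following properties.
\begin{enumerate}
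\item The outer squares of \textup{(\ref{rr})} commute, and the middle square commutes up to $(-1)^p$.
\item The Chern characters $\Kt_*(\Ic\otimes\cdot)\to HP_*$ and $MK^\Ic_*\to HN_*$ intertwine $\rho_!$ with $\ch^p(\rho)$. They thus map \textup{(\ref{rr})} to the diagram induced by $\ch^p(\rho)$ between the $SBI$ sequences, with connecting maps multiplied by $-\sqrt{2\pi i}$.
\item The vertical arrows are invariant under conjugation of $\rho$. The arrow in topological $K$-theory is also invariant under homotopy.
\end{enumerate}
\end{theorem}
\proof In both parities the hypothesis says that $\Ic$ is $(2q+1)$-summable. Properties 1 and 2 hold as soon as $\rho_!$ covers $(\rho_!,\ch^p(\rho))$ for every $n$. In particular, the left square of (\ref{rr}) follows from the last identity of (\ref{cover}) in degree $n+1$.

It is enough to treat $\Ac=\Dc$ and $\rho=\Id$. In general we put $\rho_!=\Id_!\circ\rho_*$, where $\rho_*:MK_n^\Ic(\Ac)\to MK_n^\Ic(\Dc)$ is induced by $\Th\rho$. All the vertical arrows then begin with $\rho_*$. So property 3 follows from Lemma \ref{linner} and the homotopy invariance of $\Kt$.

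From now on every character other than the one defining $MK^\Ic_n(\Dc)$ has values in $\Xh(\Rc)$, with subcomplex $F^{n-1-p}$. Put $\Sc=\Tc\otimes\Th\Cc$, and let $\chi=f\tau:X(\Sc)\to\Xh(\Rc)$.

\medskip\noindent{\bf i) A map $V:MK_{n-p}(\chi)\to MK^\Ic_{n-p}(\Bc)$ covering $(v,\Id)$.} Consider the homomorphisms
$$\Sc\xleftarrow{\ j_0\ }\Th(\Ic\Ic'\Bc)\xrightarrow{\ j\ }t\Lambda\otimes M_m(\Tc)\otimes\Rh\xleftarrow{\ j'\ }\Tc\otimes\Rh.$$
The first two are defined on letters by
$$j_0(x\otimes y\otimes b)=tx\otimes(0,y\otimes b),\qquad j(x\otimes y\otimes b)=t\otimes t(x\boxtimes y)\otimes\sigma(b).$$
The third is $\varpi$ tensored with a corner embedding. Give the third algebra the character $\chi'=\mu\otimes\tr\otimes\tau$. Then $\chi'j'=\tau$, because $\mu(\varpi)=1$.

We also have $\chi j_0=\chi'j$. Indeed, on a word with $k$ letters $x_l\otimes y_l\otimes b_l$ both sides vanish if $k\le2q$. Otherwise, by multiplicativity, both are equal to
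$$\mu(t^k)^2\,\Tr(x_1\cdots x_k)\,\Tr(y_1\cdots y_k)\,\sigma(b_1)\cdots\sigma(b_k).$$
The same holds in odd degree, with $d$ on the last factor. Both sides are adically continuous, so they agree on the completion.

The four algebras are nil-extensions of $\Ic\Cc$, $\Ic\Ic'\Bc$, $M_m(\Ic)\Bc$ and $\Ic\Bc$. Hence $j'$ is an isomorphism on $\Kt_*$. Likewise $j_0$ and the inclusion $j_1:\Tc\otimes\Th\Ec'\to\Sc$ decompose $\Kt_*(\Sc)$ as a direct sum. Moreover $\chi j_1=0$, since $\psi_t$ does not depend on $t$ on $\Ec'$ and $\mu(1)=0$. Parts b), a) and b) of Proposition \ref{pfun} now give
$$V:\ MK_{n-p}(\chi)\to MK_{n-p}(\chi j_0)\to MK_{n-p}(\chi')\cong MK^\Ic_{n-p}(\Bc).$$

\medskip\noindent{\bf ii) $p$ even.} Here $\Dc=\Cc$, and $f=\ch^p$ sends $F^{n-1}$ to $F^{n-1-p}$. Proposition \ref{pfun} a), with $j=\Id$, $\Phi=f$ and $k=0$, gives a map $MK^\Ic_n(\Dc)\to MK_{n-p}(\chi)$. Let $\Id_!$ be its composite with $V$.

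\medskip\noindent{\bf iii) $p$ odd.} Give $L\Sc$ the character $\chi_L=\kappa^{-1}\chi\oint$, and consider $1\otimes\lambda_*:\Tc\otimes\Th\Dc\to L\Sc$. By (\ref{gamma}),
$$\textstyle\chi_L(1\otimes\lambda_*)-\ch^p\pi\tau=\kappa^{-1}f\oint\lambda_*(1-\gamma\pi)\tau=[\d,k],\qquad k=\kappa^{-1}f\oint\lambda_*h\tau.$$
Since $\ch^p$ has order $\le p$, Proposition \ref{pfun} a) gives a map $MK^\Ic_n(\Dc)\to MK_n(\chi_L)$ covering $(\lambda_*,\ch^p)$. The character $\chi_L$ vanishes on constant loops. So parts b) and c) give
$$MK_n(\chi_L)\to MK_n(\chi_L|_{\Sigma\Sc})\cong MK_{n-p}(\chi).$$
Let $\Id_!$ be the composite of these maps with $V$.

In both cases $\Id_!$ is a composite of covering maps, and it covers $(\Id_!,\ch^p)$.\cqfd

\begin{remark}\label{rodd}\textup{For odd $p$ it suffices that $\Ic$ be $(p+1)$-summable, with (\ref{adm}) and multiplicativity assumed only on $F^{2p+1}_{\Ic\Rc}$ and $(\Ic\otimes\Ic)^{p+1}$. In this case define $\Tc$, $f$ and $MK^\Ic$ with $q+1$ in place of $q$.}

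\textup{Write $\mu_q$ for the functional attached to $q$. Every term of $\mu_qX(\psi_t)H_\lambda$ has at least $2q+1$ off-diagonal factors. The matrix trace kills the terms with an odd number of them, so at least $p+1$ factors lie in $\Ic\Rc$. Hence $\ch^p=\kappa^{-1}\Tr\,\mu_qX(\psi_t)H_\lambda$ is still defined and has order $\le p$.}

\textup{The difference $\mu_q-\mu_{q+1}$ kills $1$ and $\varpi$. It therefore has the form $\mu'\circ\frac d{dt}$, where $\mu'$ kills $u^{q+1}\cc[t]$ and the $t^k$ with $k<2q$. Taking $\iota$ in the variable $t$, we have $\frac d{dt}X(\psi_t)=[\d,\iota\psi_t\gamma]$. By the same count of factors, $k'=\kappa^{-1}\Tr\,\mu'\iota\psi_t\gamma H_\lambda$ is defined. It has finite order, by the argument of Proposition \ref{pf}, and $\ch^p-\kappa^{-1}fH_\lambda=[\d,k']$. Now replace $k$ by $k-k'\pi\tau$ in step iii).}
\end{remark}

\section{Comparison with the explicit formulas}\label{sform}

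\subsection{Direct images in topological $K$-theory}

In \cite{P2}, $\rho_!$ is defined on $\Kt_1$ by $g\mapsto\rho_+(g)\rho_-(g)^{-1}$ for even $p$, and by $g\mapsto\rho(g)^{-1}p_0\rho(g)$ for odd $p$, followed by $\boxtimes$. Here $\rho_\pm$ are the two homomorphisms to $\Ec$. On $\Kt_0$ it is defined as $(-1)^p\bott^{-1}\rho_!\bott$.

For even $p$ the first formula is the projection given by split exactness, and this projection commutes with $\bott$. So it agrees with our map in both degrees.

For odd $p$ our map is $\bott^{-1}\rho'_!$, where $\rho'=(U\rho U^{-1},\rho)$ is an even quasihomomorphism to $\Sigma\Bc$. On $\Kt_1$ it agrees with the second formula, because
$$\bott\big(\rho(g)^{-1}p_0\rho(g)\big)=\rho(g)^{-1}U\rho(g)U^{-1}.$$
On $\Kt_0$, commuting $\rho'_!$ with $\bott$ exchanges the two suspension variables. This exchange acts by $-1$, which accounts for the sign $(-1)^p$.

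\subsection{Multiplicative $K$-theory}

Perrot's groups are defined like ours, but with representatives over $\Ic\Rh$ and with the following forms, where $y=e-p_0$ and $w=(g-1)(g^{-1}-1)$:
\begin{align*}
\ch^{2q}(e)&=\Tr\,y^{2q+1},&\cs^{2q}(e)&=\int_0^1\Tr\nat(1-2e)\sum_{j=0}^qy^{2j}\dot e\,y^{2(q-j)}de\,ds,\\
\ch^{2q}(g)&=\frac{c_q}\kappa\Tr\nat g^{-1}w^qdg,&\cs^{2q}(g)&=\frac{c_q}\kappa\int_0^1\Tr\,g^{-1}w^q\dot g\,ds.
\end{align*}
Put $E=2e-1$ and $v=2p_0-1+2ty$. Then $v^2=1-4uy^2$, and $y^2$ commutes with $e$ and $p_0$. Lift $e$ and $g$ to $\Tc\otimes\Rh$ by
$$\tilde e=\tfrac12(1+W),\quad W=v(v^2)^{-1/2},\qquad\tilde g=1+t(g-1).$$

\begin{proposition}
We have $\tau\pi\ch(\tilde x)=\ch^{2q}(x)$ and $\tau\pi\cs(\tilde x)=\cs^{2q}(x)$. The map $(x,\te)\mapsto(\tilde x,\te)$ identifies Perrot's groups, exact sequences and Chern characters with ours.
\end{proposition}
\proof Write each element of $\Lambda$ as $\alpha(u)+t\beta(u)$, and call $\beta$ its $t$-part. Thus $\mu$ is $c_q$ times the coefficient of $u^q$ in the $t$-part. Note that $t^2=t-u$.

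We have $\tilde g^{-1}=(1+t(g^{-1}-1))(1-uw)^{-1}$. So the $t$-part of $\tilde g^{-1}d\tilde g$ is $g^{-1}(1-uw)^{-1}dg$, and the same holds with a dot in place of $d$. The $t$-part of $\tilde e$ is $y(1-4uy^2)^{-1/2}$. This proves all the formulas except the one for $\cs(\tilde e)$.

Let $Y_\ell,Y_r$ be left and right multiplication by $y^2$, and put $\ell=(1-4uY_\ell)^{1/2}$ and $r=(1-4uY_r)^{1/2}$. Differentiating $v=W(v^2)^{1/2}$ gives $(\ell+r)\dot W=\dot v-W\dot vW$, and likewise for $d$. Hence
$$\nat(1-2\tilde e)\dot{\tilde e}\,d\tilde e=-\tfrac14\nat W\dot WdW=-2t^2\,\nat\big((\ell+r)^{-2}(\ell^{-1}v\dot e-r^{-1}\dot ev)\big)de.$$
Since $E$ anticommutes with $\dot e$ and $de$, we may replace $v$ by $\frac12(v+EvE)=(1-2(1-t)y^2)E$. The $t$-part is then $\nat(\Theta(1-2e)\dot e)de$, with
$$\Theta=\frac2{(\ell+r)^2}\Big(\frac{1-2uY_\ell}\ell+\frac{1-2uY_r}r\Big)=\frac{1+\ell r}{\ell r(\ell+r)}=\frac{Y_\ell/\ell-Y_r/r}{Y_\ell-Y_r}.$$
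The coefficient of $u^q$ in $\Theta$ is $\binom{2q}q\sum_jY_\ell^jY_r^{q-j}$, as required.

So $(x,\te)\mapsto(\tilde x,\te)$ is well defined, additive and compatible with all the maps. It is surjective because each representative over $\Tc\otimes\Rh$ is homotopic to the lift of its reduction. A path from $\tilde x_0$ to $\tilde x_1$ is homotopic, with fixed ends, to the lift of its reduction. So the map is injective by Lemma \ref{lcs} ii).\cqfd

\subsection{The bivariant Chern character}

We recall Perrot's cocycle. A letter $a\in\Ac$ is represented by the lift of $\rho(a)$.
\begin{itemize}
\item For even $p$ this is the matrix $\mathrm{diag}(a_+,a_-)$, with $a_+=\psi_1\rho(a)$ and $a_-=\psi_0\rho(a)$. One takes $F=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and the usual supertrace $\tr_s$.
\item For odd $p$ it is an element of $\Mc'$. One adjoins an odd $\varepsilon$ with $\varepsilon^2=1$, and takes $F=\varepsilon(2p_0-1)$ and $\tr_s(x+\varepsilon y)=-\sqrt{2i}\,\tr\,y$.
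\end{itemize}
Put $\Delta=[F,\cdot]$ and $\Str=\Tr\circ\tr_s$. Then $\Delta$ and $d$ are anticommuting odd derivations, and $\Str\nat$ is a supertrace. Both $\Str$ and $\Str\nat$ kill the image of $\Delta$. Since $\tr_s=\frac12\tr_s(F\Delta\,\cdot)$, an expression with $2q$ factors $\Delta$ lies in the domain of $\Tr$. The identities below already hold before $\Tr$ is applied.

With cyclic indices and $C=(-1)^p\Gamma(1+\frac p2)/(p+1)!$, set
\begin{align*}
\phi(x_0dx_1\cdots dx_n)&=\sum_i(-1)^{ni}\phi(x_i)dx_{i+1}\cdots dx_{i-1},\\
\widehat\chi(x_0dx_1\cdots dx_p)&=C\sum_{i=0}^pT_i,\qquad T_i=(-1)^{pi}\Str(x_i\Delta x_{i+1}\cdots\Delta x_{i-1}),\\
\widehat\chi(x_0dx_1\cdots dx_{p+1})&=C\sum_{i=1}^{p+1}\Str\nat(x_0\Delta x_1\cdots dx_i\cdots\Delta x_{p+1}),
\end{align*}
and let $\widehat\chi=0$ in other degrees. Perrot's cocycle $P$ is $\widehat\chi\sum_k\phi^k$, applied to $x$ and to $x\,da$.

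\begin{proposition}
$\ch^p(\rho)-P=[\d,k]$ for a map $k$ of order $\le p$. In particular the two cocycles have the same class in $HC^p(\Ac,\Bc)$.
\end{proposition}
\proof For a word $x$, let $x_m$ be the sum over all ways of marking $m$ letters and applying $\Delta$ to them. Let $x_{m,j}$ be the same sum with $d$ in place of $\Delta$ on the $j$-th marked letter. We use the same notation for $\nat x\,da$, which stands for the word $xa$ with its last letter always marked. Let $\alpha$ denote a generator $x$ or $\nat x\,da$ of the parity of $p$, and $\zeta$ a generator of the other parity. Put
$$B_j=\Str\nat\,\zeta_{p+1,j},\qquad c=(p+1)\,q!\,C.$$
Thus $c=c_q$ for even $p$ and $c=-\sqrt\pi/2^p$ for odd $p$.

\medskip\noindent\emph{The cocycle $P$.} Let $x^{[k]}$ be the sum of the tensors $w_0\otimes a_1\otimes w_1\otimes\cdots\otimes a_k\otimes w_k$ over all factorizations $x=w_0a_1w_1\cdots a_kw_k$ with letters $a_i$. Identify $x_0\otimes\cdots\otimes x_n$ with $x_0dx_1\cdots dx_n$.

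Both $\phi$ and the first component of $\widehat\chi$ are invariant under signed cyclic permutations of the entries, and they vanish if an entry is $1$. Modulo these relations, each of the $k+1$ terms $\phi(w_i)\cdots$ of $\phi(x^{[k]})$ equals $x^{[k+1]}$, by (\ref{phi}). So $\phi^k(x)$ may be replaced by $k!\,x^{[k]}$.

The second component of $\widehat\chi$ kills graded commutators. Modulo these, each of the same $k+1$ terms is the sum over all ways of applying $d$ to $2k+2$ letters of $x$. A final factor $da$ changes nothing, since $\phi(a)=0$. Computing the $T_i$ on $x^{[q]}$ or $x^{[q]}\otimes a$, we obtain
\begin{equation}\label{P}
P(\alpha)=\frac c{p+1}\sum_{i=0}^pT_i,\qquad
P(\zeta)=\begin{cases}\frac c{p+1}\sum_jB_j&p\mbox{ even},\\[1mm]\frac c2\sum_jB_j&p\mbox{ odd}.\end{cases}
\end{equation}
Here $T_0=\Str\,\alpha_p$.

\medskip\noindent\emph{Our cocycle.} We claim that
\begin{equation}\label{ours}
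\ch^p(\rho)(\alpha)=c\,T_0,\qquad
\ch^p(\rho)(\zeta)=\begin{cases}c\,B_{p+1}&p\mbox{ even},\\c\sum_{j\ \mathrm{even}}B_j&p\mbox{ odd}.\end{cases}
\end{equation}

For even $p$ we have $a+v\Delta a=a_-+(a_+-a_-)Z$, with $v$ an indeterminate and $Z=\bigl(\begin{smallmatrix}1&-v\\v&0\end{smallmatrix}\bigr)$. Moreover $Z(1-Z)=v^2$, $\tr_s1=0$ and $\tr_sZ=1$. So $\mu$ amounts to substituting $t=Z$, applying $\tr_s$, and taking $c_q$ times the coefficient of $v^{2q}$. This gives $c\,\Str\,x_p$ on $x$, and $c\,\Str\nat(x_pda\pm x_{p-1}d\Delta a)$ on $\nat x\,da$. The last term is absent if $p=0$. Otherwise it vanishes, because $x_{p-1}=\Delta x_{p-2}$ is killed by $\Delta$.

For odd $p$, split each letter into its diagonal part and its entries $a_{12}$ and $a_{21}$. Put
$$A(\nat x\,da)=\Tr\,x[p_0,a],\qquad A(x)=\sum_{x=w'aw''}\Tr\nat[p_0,w']\,da\,w''.$$
Let $A_m$ collect the terms with $m$ factors of type $a_{12}$ and $m$ of type $a_{21}$; the other terms have zero trace. We show that both sides of (\ref{ours}) equal $\kappa(-1)^q\sum_{m\ge1}\binom{m-1}qA_m$.

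The map $\psi_t\lambda_s$ multiplies $a_{12}$ by $1+t(z-1)$ and $a_{21}$ by $1+t(z^{-1}-1)$. The product of these two factors is $1-u(2-z-z^{-1})$. So in (\ref{H}), differentiating a factor $a_{12}$ gives the weight
$$\kappa^{-1}\mu\int_{|z|=1}t\big(1+t(z^{-1}-1)\big)\big(1-u(2-z-z^{-1})\big)^{m-1}dz=\kappa(-1)^q\binom{m-1}q.$$
Here we used that the constant term of $(2-z-z^{-1})^q$ is $\binom{2q}q$. Differentiating a factor $a_{21}$ gives the opposite weight. This settles the left side.

On the right side, $\Delta a=2\varepsilon[p_0,a]$. Consider a non-zero product with $N$ off-diagonal factors, and let $\epsilon\in\{0,\pm1\}$ be the number of factors $a_{12}$ minus the number of factors $a_{21}$. The substitution $a\mapsto a+v[p_0,a]$ multiplies it by $(1-v^2)^{(N-|\epsilon|)/2}(1+\epsilon v)$. In $T_0$ we take the even part in $v$ on $x$. In $\sum_{j\ \mathrm{even}}B_j$ we take the odd part on $w'$ and the even part on $w''$. In both cases $A_m$ is multiplied by $-2^p\sqrt{2i}$ times the coefficient of $v^{2q}$ in $(1-v^2)^{m-1}$. Since $-2^p\sqrt{2i}\,c=\kappa$, (\ref{ours}) follows.

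\medskip\noindent\emph{The homotopy.} Put
$$k(\alpha)=\frac{(-1)^pc}{p+1}\sum_{j=1}^{p+1}j\,\Str\nat\,\alpha_{p+1,j},\qquad k(\zeta)=0.$$
In terms of the entries $x_0,\dots,x_p$ of $x^{[q]}$ or $x^{[q]}\otimes a$, we have $\alpha_{p+1,j}=\sum\Delta x_0\cdots dx_{j-1}\cdots\Delta x_p$. Move $dx_{j-1}$ to the end, apply $\d$, and use $\Str\circ\Delta=0$. This gives
$$\d\,\Str\nat\,\alpha_{p+1,j}=(-1)^p(T_j-T_{j-1}),\qquad T_{p+1}=T_0.$$
Summation by parts yields $\d k(\alpha)=cT_0-P(\alpha)$.

On $\zeta$ we have $[\d,k]\zeta=(-1)^pk\d\zeta$. For even $p$, cyclicity gives $\Str\nat[x,a]_{p+1,j}=B_j-B_{j-1}$, with $B_0=B_{p+1}$. Hence $k\d\zeta=cB_{p+1}-P(\zeta)$.

For odd $p$, in $k(\nat dx)$ each of the $p+1$ marked letters of $x$ is brought to the end in turn. Rotating by one marked letter costs a sign. Since $\sum_{j=1}^{p+1}(-1)^jj=\frac{p+1}2$, we get $-k\d\zeta=\frac c2\sum_j(-1)^jB_j$. In all cases (\ref{P}) and (\ref{ours}) show that $[\d,k]=\ch^p(\rho)-P$.

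\medskip\noindent\emph{The order of $k$.} Write $J=J\Ac$, and let $x\in J^n$ be a product of letters and $n$ curvatures. A curvature with no mark, or with one mark $\Delta$, has entries in $\Nc$. With one mark $d$ it has entries in $d\Nc$. Among $m$ marks, at most $\lfloor m/2\rfloor$ curvatures receive two. At most $\lfloor(m-1)/2\rfloor$ do so if $d$ is the only mark on some curvature. Consequently
\begin{equation}\label{count}
x_m\mbox{ has entries in }\Nc^{n-\lfloor m/2\rfloor},\qquad\nat\,y\,x_{m,j}\in F_\Nc^{2n-m}\ \mbox{ for all }y.
\end{equation}

For even $p$ this gives $k(J^{n+1})\subset F^{2n+1-p}$. The formula for $k\d\zeta$ then gives $k([J^n,T\Ac])\subset F^{2n-p}$.

For odd $p$ it gives $k(\nat J^ndT\Ac)\subset F^{2n-p}$. It remains to treat
$$\nat x\,d\om(a,b)=\nat x\,d(ab)-\nat bx\,da-\nat xa\,db,\qquad x\in J^n.$$
Consider the terms of $k$ in which the letter $b$ of $bx$, or the letter $a$ of $xa$, is marked. They have only $p-1$ marks on $x$. The other terms combine into $x_{p,j}\Delta\om(a,b)$ and $x_p\,d\om(a,b)$. By (\ref{count}) all of them lie in $F^{2n+1-p}$. Together with (\ref{adm}), this shows that $k$ has order $\le p$.\cqfd

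\end{document}
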